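\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}

\title[One-sided bumping for rough singular integrals]{One-sided bumping for rough singular integrals: the exact integrability condition}
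\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the one-sided (separated) bump problem in $L^2$ for homogeneous singular integrals whose angular part is merely bounded. One-sided bumps with a Young function $\Phi$ give the two-weight estimate for all these operators if and only if $\int^\infty \frac{\log t}{\Phi(t)}\,dt<\infty$. No regularity of $\Phi$ is assumed. Thus the one-sided bump conjecture, recently proved for smooth kernels, is false for rough ones, and exactly one logarithm repairs it. We also find all admissible pairs of one-sided logarithmic bumps, and show that two-sided logarithmic bumps need no extra logarithm. The proof reduces the operator to a positive model, and estimates the model by a corona decomposition in an enlarged filtration.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and let $\Om\in L^\infty(S^{d-1})$ have mean zero. The operator
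$$
T_\Om f(x)=\mathrm{p.v.}\int_{\R^d}\frac{\Om(y/|y|)}{|y|^d}\,f(x-y)\,dy
$$
is called a rough singular integral. By a weight we mean a nonnegative locally integrable function. Our question is for which pairs of weights $u,v$ one has
\begin{equation}\label{question}
\|T_\Om(fu)\|_{L^2(v)}\le C\|f\|_{L^2(u)}.
\end{equation}
Here $f$ runs over the dense set of functions for which $fu$ is bounded and compactly supported.

Write $u(X)=\int_Xu$ and $\av uQ=u(Q)/|Q|$. Even for smooth $\Om$ it is not enough that $\av uQ\av vQ$ be bounded over all cubes $Q$. Bump conditions replace these averages by slightly larger norms, and one wants to know how much larger they have to be.

\subsection{Orlicz norms}
A Young function is a convex, nondecreasing, unbounded function $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. Put
$$
\|u\|_{L^\Phi_Q}=\inf\{\la>0:\av{\Phi(u/\la)}Q\le1\}.
$$
A dilation of $\Phi$ multiplies the norm by a constant, so in the proofs we assume $\Phi(1)=1$. The function $\rho(t)=\Phi(t)/t$ is nondecreasing.

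\subsection{History of the question}
There are two standard ways to bump. The two-sided condition is
\begin{equation}\label{two}
\|u\|_{L^{\Phi_1}_Q}\|v\|_{L^{\Phi_2}_Q}\le B\quad\text{for all cubes }Q,
\end{equation}
and the weaker one-sided, or separated, condition is
\begin{equation}\label{oneside}
\|u\|_{L^{\Phi_1}_Q}\av vQ\le B,\qquad \av uQ\|v\|_{L^{\Phi_2}_Q}\le B\quad\text{for all cubes }Q.
\end{equation}
For Calder\'on--Zygmund operators with smooth kernels, the right requirement on the Young functions goes back to Cruz-Uribe and P\'erez \cite{CUP}. It is
\begin{equation}\label{classical}
\int^\infty\frac{dt}{\Phi(t)}<\infty.
\end{equation}
Under this requirement, \eqref{two} was proved sufficient by Lerner \cite{Le} and by Nazarov, Reznikov, Treil and Volberg \cite{NRTV}.

The one-sided conjecture took longer. Cruz-Uribe, Reznikov and Volberg \cite{CURV} treated logarithmic bumps. Nazarov, Reznikov and Volberg \cite{NRV}, whose paper is our starting point, proved it under an additional integrability assumption, and suspected that some such assumption is unavoidable. Further conditions appear in \cite{La,TV,Le2}. Recently Zhou \cite{Z} proved the conjecture in $L^2$ under \eqref{classical} and a mild regularity assumption on $\Phi$, and described how to remove the latter.

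The smoothness of the kernel is essential in all these works, since it allows the passage to sparse operators or dyadic shifts. For $T_\Om$, the one-weight theory begins with Duoandikoetxea and Rubio de Francia \cite{DR}, and was made quantitative in \cite{HRT}. Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} found a sparse bound, which was used in \cite{LPRR} to obtain two-weight estimates of Fefferman--Stein type. That sparse bound contains an $L^r$ average with $r>1$, so the bump theorems above do not apply to it.

We show that for rough kernels \eqref{classical} is not enough in the one-sided problem, and we find the condition that replaces it.

\section{A construction: averages over small sets}\label{construction}

The bump conditions will be used only through the following numbers.

\begin{defin}
For integers $k,l\ge0$, let $\om_{k,l}$ be the supremum of $u(X)v(Y)/|Q|^2$ over all cubes $Q$ and all measurable $X,Y\subset Q$ with
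$$
|X|\le2^{2-2^k}|Q|,\qquad |Y|\le2^{2-2^l}|Q|.
$$
Put
$$
\Theta_i=\sum_{k-l=i}2^{k+l}\om_{k,l}\quad(i\in\Z),\qquad
\cM=\cM(u,v)=\sum_{i\in\Z}(1+|i|)^2\,\Theta_i^{1/2}.
$$
\end{defin}

Note that $\cM(u,v)=\cM(v,u)$. The link with Orlicz norms is elementary.

\begin{lemma}\label{tail}
Put $\vf_\Phi(s)=4\cdot2^{-s/2}+1/\rho(2^{s/2})$. If $X\subset Q$ and $|X|\le2^{2-s}|Q|$, then $u(X)/|Q|\le\vf_\Phi(s)\|u\|_{L^\Phi_Q}$.
\end{lemma}

\begin{proof}
Assume $\|u\|_{L^\Phi_Q}=1$, and integrate the inequality $u\le2^{s/2}+\Phi(u)/\rho(2^{s/2})$ over $X$.
\end{proof}

\section{The main results. Boundedness and unboundedness}

\begin{theorem}\label{main}
Let $d\ge2$, and let $\Phi_1=\Phi_2=\Phi$ be any Young function.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{exact}
\int^\infty\frac{\log t}{\Phi(t)}\,dt<\infty.
\end{equation}
Then the one-sided condition \eqref{oneside} implies \eqref{question} for every bounded $\Om$ with mean zero, with $C=C(d,\Phi)\|\Om\|_\infty B^{1/2}$.
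\item Suppose that \eqref{exact} fails. Then there are weights satisfying \eqref{oneside} for which \eqref{question} is false. The bounded function $\Om$ in this example depends only on $d$.
\end{enumerate}
\end{theorem}

For logarithmic bumps we can allow two different functions, and we can compare the two ways of bumping.

\begin{theorem}\label{logs}
Let $\Phi_j(t)=t\log^{1+\sigma_j}(e+t)$, where $\sigma_1,\sigma_2>0$.
\begin{enumerate}
\item The two-sided condition \eqref{two} implies \eqref{question} for every rough singular integral.
\item The one-sided condition \eqref{oneside} implies \eqref{question} for every rough singular integral if and only if $\sigma_1\sigma_2>1$.
\end{enumerate}
\end{theorem}

All the positive statements follow from one estimate.

\begin{theorem}\label{general}
For any weights $u,v$ and any bounded $\Om$ with mean zero,
$$
\|T_\Om(fu)\|_{L^2(v)}\le C(d)\,\|\Om\|_\infty\,\cM(u,v)\,\|f\|_{L^2(u)}.
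$$
\end{theorem}

\begin{remark}
The operator will be cut into pieces of norm roughly $(2^{k+l}\om_{k,l})^{1/2}$. Adding them by the triangle inequality would require $\int^\infty(t\Phi(t))^{-1/2}dt<\infty$. To reach \eqref{exact} we have to add the pieces on each diagonal $k-l=i$ in $\ell^2$. This is done in Section~\ref{summation}.
\end{remark}

\begin{remark}
We treat only $L^2$. We also do not decide whether the two-sided condition suffices for $T_\Om$ for \emph{every} pair of functions satisfying \eqref{classical}.
\end{remark}

\section{Examples of bumps covered by Theorem \ref{general}}\label{examples}

Here we deduce the positive parts of Theorems \ref{main} and \ref{logs}. The negative parts are proved in Section \ref{why}.

Assume \eqref{oneside} with a single function $\Phi$. By Lemma \ref{tail}, $\om_{k,l}\le B\vf_\Phi(2^{\max(k,l)})$. Hence
$$
\Theta_i\le B\,2^{-|i|}\sum_{k\ge0}4^k\vf_\Phi(2^k).
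$$
Since $\rho$ is nondecreasing, the last series converges if $\int^\infty s\,ds/\rho(2^s)<\infty$. The substitution $t=2^s$ turns this into \eqref{exact}. So $\cM\le C(\Phi)B^{1/2}$, which gives Theorem \ref{main}(1). For instance, a function that behaves at infinity like $t\log^2t\,(\log\log t)^{1+\sigma}$ satisfies \eqref{exact} exactly when $\sigma>0$.

Now take the functions of Theorem \ref{logs}. For them $\vf_{\Phi_j}(s)\le Cs^{-1-\sigma_j}$ when $s\ge1$. Under \eqref{two} we get $2^{k+l}\om_{k,l}\le CB\,2^{-\sigma_1k-\sigma_2l}$, and so $\cM<\infty$. Under \eqref{oneside} we get
$$
\om_{k,l}\le CB\,2^{-\theta(1+\sigma_1)k}\,2^{-(1-\theta)(1+\sigma_2)l}\qquad\text{for every }\theta\in[0,1].
$$
If $\sigma_1\sigma_2>1$, we can choose $\theta$ so that both $\theta(1+\sigma_1)$ and $(1-\theta)(1+\sigma_2)$ exceed $1$. Again $\cM<\infty$.

\section{Preliminary results}\label{prelim}

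In Sections \ref{prelim}--\ref{summation} we assume $\|\Om\|_\infty\le1$, and implicit constants depend only on $d$. We write $(\mu,\nu)=\int\mu\nu$, and $T^*$ for the transpose of $T$. A dyadic cube $P\subset J$ has \emph{depth} $m$ in $J$ if $\ell(P)=2^{-m}\ell(J)$. When $J$ is fixed, $\E_m$ denotes averaging over its subcubes of depth $m$.

Let $\cS$ be a family in a dyadic lattice such that each member lies in a maximal one. The \emph{children} of $S\in\cS$ are the maximal members strictly inside $S$. We call $\cS$ \emph{sparse} if the children of each $S$ cover at most half of $S$. Then $\sum_{S\in\cS,\,S\subset R}|S|\le2|R|$ for every dyadic cube $R$.

We use two known theorems.

\begin{theorem}[Lerner \cite{Le}; see also \cite{HRT}]\label{Lerner}
Let $k\in C_0^\infty(\R^d)$ satisfy $|k(x)|\le|x|^{-d}$, $|\nabla k(x)|\le|x|^{-d-1}$ and $|\widehat k|\le1$. Then for bounded compactly supported $\mu,\nu$,
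$$
|(k*\mu,\nu)|\lesssim\sup_{\cS}\sum_{S\in\cS}\av{|\mu|}S\av{|\nu|}S|S|,
$$
where the supremum is over the sparse families in all dyadic lattices.
\end{theorem}

\begin{theorem}[Nazarov--Treil--Volberg \cite{NTV}; see also \cite{LSU}]\label{testing}
Let $\cC$ be a family of dyadic cubes. Suppose that for every dyadic $R$
$$
\int\Big(\sum_{S\in\cC,\,S\subset R}\av uS\one_S\Big)^2v\le A\,u(R),
$$
and that the same holds with $u$ and $v$ interchanged. Then for $f,g\ge0$
$$
\sum_{S\in\cC}\av{fu}S\av{gv}S|S|\lesssim A^{1/2}\|f\|_{L^2(u)}\|g\|_{L^2(v)}.
$$
\end{theorem}

\subsection{A smoothing property of homogeneous kernels}
Fix $\zeta\in C_0^\infty(\frac12,2)$ with $\sum_j\zeta(2^{-j}r)=1$ for $r>0$, and put
$$
K_j(x)=\zeta(2^{-j}|x|)\,\Om(x/|x|)\,|x|^{-d}.
$$
Fix also a smooth radial $\phi\ge0$ with integral $1$, supported in the unit ball, and put $\phi_k(x)=2^{-kd}\phi(2^{-k}x)$.

The next lemma is a single-scale form of Seeger's estimate \cite{S}, and the proof is by his microlocal decomposition.

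\begin{lemma}\label{Seeger}
Let $0\le m\le N$, $\psi=\phi_{-2N}-\phi_{-N}$ and $b=2^{md}\one_{\{|x|<2^{-m}\}}$. If $h$ is supported in a ball of radius $C(d)$, then
$$
\|K_0*\psi*h\|_2\lesssim2^{-m/8}[h],\qquad\text{where }[h]=\big\|b*|h|\big\|_2.
$$
\end{lemma}

\begin{proof}
Put $w=K_0*\psi*h$. We have $\|w\|_\infty\lesssim\|h\|_1\lesssim[h]$. We will write $w=w_1+w_2$ with
\begin{equation}\label{w12}
\|w_1\|_2\lesssim2^{-m/8}[h],\qquad\|w_2\|_1\lesssim2^{-m/2}[h].
\end{equation}
This is enough, because $\|w\|_2^2\le\|w\|_2\|w_1\|_2+\|w\|_\infty\|w_2\|_1$.

Let $\widehat\Xi_k(\xi)=\widehat\Xi_0(2^{-k}\xi)$, where $\widehat\Xi_0$ is smooth, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Put $k_0=\lceil m/2\rceil$. Since $\psi$ has mean zero, $\|\psi*\Xi_{k_0}\|_1\lesssim2^{k_0-N}\lesssim2^{-m/2}$. So $\Xi_{k_0}*w$ may be put into $w_2$. What remains is $K_0*h'$, where $h'=\psi*(h-\Xi_{k_0}*h)$.

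Let $\delta=2^{-m/4}$, and let $\{e_\iota\}$ be a maximal $\delta$-separated set in $S^{d-1}$. Partition the sphere into sets $\Sigma_\iota$ lying within distance $\delta$ of $e_\iota$. Let $K^\iota$ be the part of $K_0$ in the cone over $\Sigma_\iota$. Let $P_\iota$ be the Fourier multiplier with symbol $p_\iota(\xi)=\eta(\xi\cdot e_\iota/(\delta|\xi|))$, where $\eta$ is smooth, equals $1$ on $[-2,2]$, and vanishes outside $[-4,4]$. Put
$$
w_1=\sum_\iota P_\iota(K^\iota*h').
$$
There are $O(\delta^{1-d})$ indices $\iota$, and each $\xi\ne0$ lies in $O(\delta^{2-d})$ of the supports of the $p_\iota$. Also $|K^\iota|\lesssim\one_V*b$ for a tube $V$ of volume $O(\delta^{d-1})$, because $\delta\ge2^{-m}$. By Plancherel's theorem,
$$
\|w_1\|_2^2\lesssim\delta^{2-d}\sum_\iota\|K^\iota*h\|_2^2\lesssim\delta^{2-d}\delta^{1-d}\delta^{2d-2}[h]^2=\delta[h]^2.
$$

For the rest we use polar coordinates:
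$$
\widehat{K^\iota}(\xi)=\int_{\Sigma_\iota}\Om(\theta)\,\widehat\gamma(\xi\cdot\theta)\,d\theta,\qquad\gamma(r)=\zeta(r)/r.
$$
For $\theta\in\Sigma_\iota$ and $k>k_0$, consider the symbol
$$
(\widehat\Xi_k-\widehat\Xi_{k-1})(\xi)\,(1-p_\iota(\xi))\,\widehat\gamma(\xi\cdot\theta).
$$
On its support $|\xi\cdot\theta|\ge\delta|\xi|\ge2^{k/2-1}$. There the derivatives of order at most $d+1$ of the first two factors are $O(1)$, and those of the third are $O(2^{-k(d+1)})$. The support has measure $O(2^{kd})$, so the inverse Fourier transform has $L^1$ norm $O(2^{-k})$. Summing in $k$ and integrating in $\theta$, we get
$$
\sum_\iota\|(I-P_\iota)(K^\iota*h')\|_1\lesssim2^{-m/2}\|h\|_1.
$$
This proves \eqref{w12}.
\end{proof}

\subsection{A packing lemma}
Fix a sparse family $\cS$. For an integer $m\ge0$, let $B_{J,m}$ be the union of the cubes of $\cS$ whose depth in $J$ is between $1$ and $m$. In particular $B_{J,0}=\varnothing$. The next lemma uses the familiar separation of scales for dyadic shifts; compare \cite{H,CR}.

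\begin{lemma}\label{packing}
Let $\cC$ be a finite family of dyadic cubes, let $m\ge1$, and let $\mu,\nu$ be weights. There is a subfamily $\cJ\subset\cC$ such that $\sum_{J\in\cJ,\,J\subset R}|J|\le2m|R|$ for every dyadic $R$, and
$$
\sum_{J\in\cC}\av\mu J\,\nu(B_{J,m})\le36\sum_{J\in\cJ}\av\mu J\,\nu(J).
$$
In particular, if $\av\mu J\av\nu J\le A$ on $\cC$, the left side is at most $72\,mA\,\big|\bigcup_{J\in\cC}J\big|$.
\end{lemma}

\begin{proof}
Split $\cC$ into $m$ classes according to the scale modulo $m$. It suffices to find a sparse subfamily that works for one class.

Select the maximal cubes of the class. Given a selected cube $F$, consider the maximal dyadic $P\subset F$ with $\av\mu P>4\av\mu F$ or $\av\nu P>4\av\nu F$. They cover at most half of $F$. Select the maximal cubes of the class that lie in some $P$, and continue. The selected family is sparse.

Let $J\subset F$ be a cube of the class lying in no $P$. Then $\av\mu J\le4\av\mu F$. The set $B_{J,m}$ is a union of cubes of depth $m$ in $J$, so
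$$
\nu(B_{J,m})\le4\av\nu F|B_{J,m}|+\sum_{P\text{ of depth }1,\dots,m\text{ in }J}\nu(P).
$$
A given cube has depth between $1$ and $m$ in at most one cube of the class. Summing over these $J$ therefore gives at most $4\av\nu F\cdot2|F|+\nu(F)=9\nu(F)$.
\end{proof}

\subsection{Atoms of a sparse family}\label{atoms}
We consider only cubes $J$ contained in some member of $\cS$. Let $\widehat J$ be the smallest member containing $J$. Let $D(J)$ be the number of members containing $J$; we call it the \emph{generation} of $J$. Let $a(x)$ be the number of members containing $x$, which is finite almost everywhere. On $J$ put $a_J=a-D(J)$. By sparseness,
\begin{equation}\label{decay}
|\{x\in J:a_J(x)\ge n\}|\le2^{1-n}|J|.
\end{equation}

We want to record the order of magnitude of $a_J$ in such a way that the information only increases as $J$ shrinks. A Whitney decomposition does this. A \emph{block} is a set of integers of the form $[n2^l,(n+1)2^l)$, $l\ge0$. Let $\cB_D$ consist of the maximal blocks $\beta\subset[D,\infty)$ with $|\beta|\le\max(1,\min\beta-D)$. These blocks partition the integers in $[D,\infty)$, and each block of $\cB_{D+1}$ lies in a block of $\cB_D$. By maximality,
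\begin{equation}\label{Whitney}
|\beta|\le n-D+1\le4|\beta|\qquad\text{for }n\in\beta\in\cB_D.
\end{equation}
In particular, $\cB_D$ has at most four blocks of each length.

\begin{defin}
An \emph{atom} of $J$ is a pair $(J,\beta)$ with $\beta\in\cB_{D(J)}$. Its \emph{size} is $|\beta|$. We use the same letter for the atom and for the set $J\cap\{a\in\beta\}$. The atom $(J,\beta)$ is \emph{below} $(J',\beta')$ if $J\subset J'$ and $\beta\subset\beta'$.
\end{defin}

The atoms of $J$ partition $J$, and each of them is below exactly one atom of each larger cube. Thus the atoms form a filtration. If $X,Y$ are atoms of $J$ of sizes $2^k,2^l$, then \eqref{decay} and \eqref{Whitney} give
\begin{equation}\label{atomA2}
u(X)v(Y)\le\om_{k,l}|J|^2.
\end{equation}

As a first use of atoms, we estimate sparse forms with some room to spare.

\begin{lemma}\label{sparse}
For $f,g\ge0$,
$$
\sum_{S\in\cS}\frac1{|S|}\iint_{S\times S}\log^2\big(2+a_S(x)+a_S(y)\big)\,(fu)(y)\,(gv)(x)\,dx\,dy\lesssim\cM\,\|f\|_{L^2(u)}\|g\|_{L^2(v)}.
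$$
\end{lemma}

\begin{proof}
Let both norms be $1$, and split each $S\times S$ into products of atoms. Fix sizes $s=2^k$, $t=2^l$, and blocks $\beta,\beta'$ of these lengths. Put $u'=u\one_{\{a\in\beta\}}$ and $v'=v\one_{\{a\in\beta'\}}$. Let $\cC$ consist of those $S\in\cS$ for which $\beta,\beta'\in\cB_{D(S)}$. By \eqref{Whitney} these cubes occupy at most $4\min(s,t)$ generations. Expanding the square and using \eqref{atomA2}, we get
$$
\int\Big(\sum_{S\in\cC,\,S\subset R}\av{u'}S\one_S\Big)^2v'\le4\om_{k,l}\sum_{S\in\cC,\,S\subset R}u'(S)\le16\,\om_{k,l}\min(s,t)\,u'(R).
$$
The dual condition holds too. By Theorem \ref{testing}, the pair $\beta,\beta'$ contributes, apart from the logarithm, at most
$$
C\big(\om_{k,l}\min(s,t)\big)^{1/2}\|f\|_{L^2(u')}\|g\|_{L^2(v')}.
$$

Each $\beta$ occurs with $O(\max(1,s/t))$ blocks $\beta'$, and each $\beta'$ with $O(\max(1,t/s))$ blocks $\beta$. By the Cauchy--Schwarz inequality, the sum over $\beta,\beta'$ is
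$$
\lesssim\big(\om_{k,l}\max(s,t)\big)^{1/2}\le2^{-\min(k,l)/2}\,\Theta_{k-l}^{1/2}.
$$
The logarithmic factor is $O\big((1+\min(k,l)+|k-l|)^2\big)$. Now sum over $k$ and $l$.
\end{proof}

\subsection{Proof of Theorem \ref{general}: notation and the first reduction}\label{reduction}
Let $\|f\|_{L^2(u)}=\|g\|_{L^2(v)}=1$, and suppose that $\mu=fu$ and $\nu=gv$ are bounded and compactly supported. The sums $\sum_{|j|\le j_0}K_j*\mu$ converge to $T_\Om\mu$ in $L^2(dx)$. So it suffices to prove, uniformly in $j_0$, that
$$
\Big|\sum_{|j|\le j_0}(K_j*\mu,\nu)\Big|\lesssim\cM.
$$

As in \cite{DR,HRT}, we split the kernel according to its smoothness. Put $\psi_{j,N}=\phi_{j-2N}-\phi_{j-N}$ and $\pi_{j,N}=2\delta_0-\phi_{j-2N}-\phi_{j-N}$, where $\delta_0$ is the Dirac mass. With $\phi_k^\sharp=2\phi_k-\phi_k*\phi_k$ we have $\psi_{j,N}*\pi_{j,N}=\phi^\sharp_{j-2N}-\phi^\sharp_{j-N}$. Hence
$$
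K_j=K_j*\phi^\sharp_{j-1}+\sum_{N=1,2,4,\dots}K_j*\psi_{j,N}*\pi_{j,N}.
$$
The functions $K_j*\phi^\sharp_{j-1}$ are smooth bumps at scale $2^j$ with mean zero. Their sum satisfies the hypotheses of Theorem \ref{Lerner} up to a constant factor, and by Lemma \ref{sparse} it contributes $O(\cM)$.

Next we localize. Take the cubes $J=3I$, where $I$ is a standard dyadic cube of side $2^{j+3}$. For each $j$ choose a smooth partition of unity $\{\chi_J\}$, with $\chi_J\ge0$ supported in $\frac32I$ and $|\nabla\chi_J|\lesssim2^{-j}$. Put
$$
T_J^N\mu=K_j*\psi_{j,N}*\big(\chi_J\cdot(\pi_{j,N}*\mu)\big).
$$
The cubes $3I$ split into $3^d$ dyadic lattices \cite{LN}, and we fix one of them. With $L=3N$, the operator $T^N_J$ and its kernel $k_J$ have the following properties.
\begin{enumerate}
\item[(a)] $k_J$ is supported in $J\times J$, with $|k_J|\lesssim|J|^{-1}$ and $|\nabla k_J|\lesssim2^{2N}\ell(J)^{-1}|J|^{-1}$.
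\item[(b)] $k_J$ has integral zero in each variable.
\item[(c)] $\|T_J^Nh\|_2+\|(T_J^N)^*h\|_2\lesssim2^{-m/24}\big\|\E_m|h|\big\|_{L^2(J)}$ for $0\le m\le L$.
\end{enumerate}
Properties (a) and (b) are immediate. For (c), rescale to $j=0$ and apply Lemma \ref{Seeger} with $m'=\lfloor m/3\rfloor$ in place of $m$. For $h$ supported in $J$ we have $[\chi_J(\pi_{0,N}*h)]\le4[h]$ and $[h]\lesssim\|\E_{m'}|h|\|_2\le\|\E_m|h|\|_2$. For the transpose, apply the lemma to $\Om(-\theta)$.

The \emph{top cubes} are the cubes of our lattice with $j=j_0$ that meet the support of $\mu$. From now on $J$ runs over the finitely many cubes with $|j|\le j_0$ inside them. We have to prove
\begin{equation}\label{goal}
\sum_N\sum_J|(T_J^N\mu,\nu)|\lesssim\cM.
\end{equation}

\section{Second step: a positive model and the ``main inequality''}\label{model}

Write $\mu_S=\av{|\mu|}S$ and $\nu_S=\av{|\nu|}S$. We build one sparse family $\cS$, the same for all $N$. It starts with the top cubes. The children of $S$ are the maximal dyadic $P\subset S$ with $\mu_P>4\mu_S$ or $\nu_P>4\nu_S$. With $C_0=2^{d+2}$, every child satisfies $\mu_P\le C_0\mu_S$ and $\nu_P\le C_0\nu_S$.

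Put $\ep=1/(32(d+2))$ and $\kappa=24(d+5)$. Fix $N$, and recall that $L=3N$. For $x\in J$, let $h_J(x)$ be the number of cubes of $\cS$ that contain $x$ and have depth between $1$ and $L$ in $J$. Thus $h_J\le\min(L,a_J)$. Put
$$
H_J=\{x\in J:h_J(x)>\ep N\}.
$$
Both $h_J$ and $H_J$ depend on $N$. For weights $\mu',\nu'$ define
$$
\La_J^N(\mu',\nu')=\frac1{|J|}\int_J\mu'(y)\;\nu'\big(H_J\cap B_{J,\kappa h_J(y)}\big)\,dy.
$$
In this form, $x$ interacts with $y$ only if $x$ passes through many stopping cubes below $J$, and meets the first of them at depth at most $\kappa h_J(y)$.

Two theorems now give \eqref{goal}.

\begin{theorem}\label{domination}
For every $N$ and every $S\in\cS$,
\begin{multline*}
\sum_{\widehat J=S}|(T^N_J\mu,\nu)|\lesssim\sum_{\widehat J=S}\Big(\La_J^N(|\mu|,|\nu|)+\La_J^N(|\nu|,|\mu|)\Big)\\
+\frac1{|S|}\iint_{S\times S}\Big(\frac1N+\log N\cdot\one_{\{a_S(x)+a_S(y)>\ep N\}}\Big)|\mu(y)|\,|\nu(x)|\,dx\,dy.
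\end{multline*}
\end{theorem}

\begin{theorem}[Main inequality]\label{mainineq}
We have $\sum_N\sum_J\La_J^N(|\mu|,|\nu|)\lesssim\cM$.
\end{theorem}

Indeed, the sum over $N=1,2,4,\dots$ of the bracket in the double integral is at most $C\log^2(2+a_S(x)+a_S(y))$, so Lemma \ref{sparse} applies to these terms. The terms $\La_J^N(|\nu|,|\mu|)$ are covered by the proof of Theorem \ref{mainineq} with $(f,u)$ and $(g,v)$ interchanged.

\begin{proof}[Proof of Theorem \ref{domination}]
Keeping $\cS$ fixed, we may assume $\mu_S=\nu_S=1$. All cubes $J$ in this proof satisfy $\widehat J=S$, and we write $T_J$ for $T_J^N$.

Let $\bar\mu$ be obtained from $\mu\one_S$ by averaging over each child of $S$, and define $\bar\nu$ likewise. Both functions are bounded by $C_0$. For $n\ge1$ put
$$
\theta_{J,n}=|B_{J,n}|+\|\E_n\bar\mu-\av{\bar\mu}J\|^2_{L^2(J)}+\|\E_n\bar\nu-\av{\bar\nu}J\|^2_{L^2(J)}.
$$
Each child of $S$, and each martingale difference, is counted for at most $n$ cubes $J$. Therefore
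\begin{equation}\label{theta}
\sum_J\theta_{J,n}\lesssim n|S|.
\end{equation}
On $J\setminus B_{J,n}$ we have $\E_n\mu=\E_n\bar\mu$, while $|\mu|(B_{J,n})\le C_0|B_{J,n}|$. It follows that
\begin{equation}\label{osc}
\|\E_n\mu-\av\mu J\|_{L^1(J)}\lesssim(\theta_{J,n}|J|)^{1/2},
\end{equation}
and the same holds for $\nu$.

\smallskip
\emph{Discretization.} Let $k_{J,n}$ be the average of $k_J$ over products of cubes of depth $n$. It inherits (b), and $|k_{J,n+1}-k_{J,n}|\lesssim2^{2N-n}/|J|$ by (a). Put $\tilde\mu=\E_L\mu$ and $\tilde\nu=\E_L\nu$ on $J$. By \eqref{osc},
$$
|(T_J\mu,\nu)-(T_J\tilde\mu,\tilde\nu)|\lesssim\sum_{n\ge L}2^{2N-n}\theta_{J,n+1}.
$$
By \eqref{theta} these errors add up to $O(N2^{-N}|S|)$, which is admissible.

We have $|\tilde\mu|\le4C_0^{h_J}$ on $J$, and $\{h_J\ge1\}=B_{J,L}$. So if $Z$ is one of the sets $\{h_J=n\}$ or $\{h_J\le n\}$, then
\begin{equation}\label{level}
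\inf_c\|\tilde\mu\one_Z-c\|_{L^2(J)}\lesssim C_0^{n}\,\theta_{J,L}^{1/2}.
\end{equation}
Here one takes $c=\av\mu J$ if $Z$ contains $\{h_J=0\}$, and $c=0$ otherwise. The same holds for $\tilde\nu$. Writing $H=H_J$, we split
$$
(T_J\tilde\mu,\tilde\nu)=\big(T_J(\tilde\mu\one_{H^c}),\tilde\nu\one_{H^c}\big)+\big(T_J\tilde\mu,\tilde\nu\one_H\big)+\big(T_J(\tilde\mu\one_H),\tilde\nu\one_{H^c}\big).
$$

\smallskip
\emph{The first term.} By (b), (c) with $m=L$, and \eqref{level}, it is at most
$$
C2^{-N/8}C_0^{2\ep N}\theta_{J,L}=C2^{-N/16}\theta_{J,L}.
$$
The sum over $J$ is $O(|S|/N)$.

\smallskip
\emph{The second term.} Split $\tilde\mu$ into the pieces $\tilde\mu\one_{\{h_J=n\}}$. For a given $n$ put $m=\kappa\max(n,\log_2N)$, and split $H$ into $H\setminus B_{J,m}$ and $H\cap B_{J,m}$. All these sets are unions of cubes of depth $L$.

The set $H\setminus B_{J,m}$ is empty if $m\ge L$. Otherwise it is covered by children of $S$ whose depth in $J$ lies in $(m,L]$. Hence
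$$
\E_m\big(|\tilde\nu|\one_{H\setminus B_{J,m}}\big)\le C_0\,\E_m\one_{B_{J,L}}.
$$
By (b), (c) for the transpose, and \eqref{level}, this part is at most
$$
C2^{-m/24}C_0^n\,\theta_{J,L}\le C2^{-n}N^{-2}\theta_{J,L}.
$$
The sum over $n$ and $J$ is $O(|S|/N)$.

On $H\cap B_{J,m}$ we use only the size of the kernel, which gives
$$
C|J|^{-1}\,|\mu|(\{h_J=n\})\;|\nu|(H\cap B_{J,m}).
$$
The terms with $n\ge\log_2N$ add up to at most $C\La_J^N(|\mu|,|\nu|)$. The others add up to at most $C|\nu|(H\cap B_{J,\kappa\log_2N})$. Each point lies in $B_{J,\kappa\log_2N}$ for at most $\kappa\log_2N$ of our cubes $J$, and $H\subset\{a_S>\ep N\}$. So the sum of these last terms over $J$ is at most $C\log N\cdot|\nu|(S\cap\{a_S>\ep N\})$.

\smallskip
\emph{The third term} is treated like the second. The roles of $\mu$ and $\nu$ are exchanged, and only the values $n\le\ep N$ occur.
\end{proof}

\section{Third step: a testing estimate for the model}\label{upcross}

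In this section $N$ is fixed, and $\mu,\nu,v$ denote arbitrary weights. The difficulty in the next lemma is that $h_J$ has about $\log N$ possible orders of magnitude, and we cannot afford to lose their number. We avoid this loss by an argument modelled on Doob's upcrossing inequality. Stopping at the jumps of an auxiliary quantity is also used, for sparse operators, in \cite{Z}.

\begin{lemma}\label{key}
Let $\cC$ be a finite family of cubes, and let $\psi\ge0$. Suppose that
$$
\av\mu J\av vJ\le A\quad\text{and}\quad\nu(J)\le\int_J\psi v\qquad\text{for all }J\in\cC.
$$
Let $\cS'$ consist of the cubes of $\cS$ that have depth between $1$ and $L$ in some $J\in\cC$. Suppose that $\mu$-almost every point lies in at most $E$ cubes of $\cS'$. Then
$$
\sum_{J\in\cC}\La^N_J(\mu,\nu)\lesssim\big(ANE\,\|\mu\|_1\big)^{1/2}\|\psi\|_{L^2(v)}.
$$
\end{lemma}

\begin{proof}
Discard the cubes with $\mu(J)=0$. Divide the scales into \emph{windows} of $L$ consecutive scales, and let $w(J)$ be the window of $J$. Let $h_w(y)$ be the number of cubes of $\cS'$ containing $y$ whose scale is in the window $w$ or in the next finer one. Then $h_J\le h_{w(J)}\le2L$ on $J$, and $\sum_wh_w\le2E$ holds $\mu$-almost everywhere.

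For $n=1,2,4,\dots$ put $\mu_{w,n}=\mu\one_{\{n/2<h_w\le n\}}$ and $M_n=\sum_w\|\mu_{w,n}\|_1$. Only $n\le4L$ occur, and
\begin{equation}\label{budget}
\sum_nnM_n\le4E\|\mu\|_1.
\end{equation}
Put $\eta^n_J=\mu_{w(J),n}(J)/\mu(J)$. Then $\sum_n\eta^n_J\le1$, and
$$
\La_J^N(\mu,\nu)\le\sum_n\eta_J^n\av\mu J\,\nu(B_{J,\kappa n}).
$$
For $\la=\frac12,\frac14,\dots$ apply Lemma \ref{packing}, with $m=\kappa n$, to the family $\{J\in\cC:\la<\eta_J^n\le2\la\}$. Call the resulting subfamily $\cJ_{n,\la}$. We obtain
$$
\sum_{J\in\cC}\La_J^N(\mu,\nu)\lesssim\int U\psi v,\qquad U=\sum_{n,\la}\sum_{J\in\cJ_{n,\la}}\la\av\mu J\one_J=:\sum_{J\in\cC}y_J\one_J.
$$
Note that $y_J\le\av\mu J$. It remains to estimate the finite number $\|U\|=\|U\|_{L^2(v)}$.

Expanding the square gives
\begin{equation}\label{square}
\|U\|^2\le2\sum_{n,\la}\sum_{J\in\cC}y_J\,\sigma_{n,\la}(J),\qquad\sigma_{n,\la}(R)=\la\sum_{I\in\cJ_{n,\la},\,I\subset R}\av\mu I\av vI|I|.
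\end{equation}
By the Cauchy--Schwarz inequality, disjoint cubes $I\subset R$ with $\av\mu I\av vI>\tau$ have total measure at most $(\mu(R)v(R)/\tau)^{1/2}$. Their total measure is also at most $|R|$. We use the packing property of $\cJ_{n,\la}$ and integrate over $0<\tau<A$. This gives
\begin{equation}\label{sigma}
\sigma_{n,\la}(R)\lesssim\la n\min\Big(A|R|,\ \big(A\mu(R)v(R)\big)^{1/2}\Big).
\end{equation}

\smallskip
\emph{Terms of \eqref{square} with $\eta_J^n\ge\la/2$.} Use the first bound in \eqref{sigma}, and sum over $\la\le2\eta_J^n$. Each window has $L$ scales, so by \eqref{budget} the total is
$$
\lesssim A\sum_nn\sum_{J\in\cC}\mu_{w(J),n}(J)\le AL\sum_nnM_n\lesssim ANE\|\mu\|_1.
$$

\smallskip
\emph{Terms with $\eta^n_J<\la/2$.} Fix $n$ and $\la$. For such a cube $J$, let $\cR(J)$ be the set of maximal cubes of $\cJ_{n,\la}$ inside $J$. Let $\cR$ be the union of the families $\cR(J)$. We claim that
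\begin{equation}\label{Doob}
\sum_{I\in\cR}\mu(I)\le2M_n/\la.
\end{equation}

Let $I'\subsetneq I$ be cubes of $\cR$ in the same window $w$, with $I'\in\cR(J)$. By the maximality of $I'$, the cube $J$ cannot contain $I$. Thus $I'\subset J\subsetneq I$. In particular $w(J)=w$ and $\mu_{w,n}(J)<\frac\la2\mu(J)$. Fix $I$, and sum over the maximal such $I'$ and the maximal such $J$:
$$
\sum\mu(I')\le\frac1\la\sum\mu_{w,n}(I')\le\frac1\la\sum\mu_{w,n}(J)\le\frac12\mu(I).
$$
The maximal cubes of $\cR$ in the window $w$ have total $\mu$-measure at most $\|\mu_{w,n}\|_1/\la$. Summing the geometric series, and then summing over $w$, proves \eqref{Doob}.

For $I\in\cR$ put $z_I=\sum_{J:\,I\in\cR(J)}y_J$. Each $\cR(J)$ consists of disjoint subcubes of $J$, so $\sum_Iz_I\one_I\le U$. Hence $\sum_Iz_I^2v(I)\le\|U\|^2$. By the second bound in \eqref{sigma} and by \eqref{Doob}, our terms add up to
$$
\sum_{I\in\cR}z_I\sigma_{n,\la}(I)\lesssim\la nA^{1/2}\|U\|\Big(\sum_{I\in\cR}\mu(I)\Big)^{1/2}\lesssim(\la n)^{1/2}(AnM_n)^{1/2}\|U\|.
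$$
Sum over $\la$, and then over $n\le4L$ using the Cauchy--Schwarz inequality and \eqref{budget}. The result is $O\big((ANE\|\mu\|_1)^{1/2}\|U\|\big)$.

With $W=ANE\|\mu\|_1$ we have shown that $\|U\|^2\lesssim W+W^{1/2}\|U\|$. Therefore $\|U\|^2\lesssim W$.
\end{proof}

\section{Fourth step: proof of the main inequality}\label{summation}

We return to $\mu=fu$ and $\nu=gv$, and we may now assume $f,g\ge0$. We use a parallel corona decomposition, as in \cite{H,La}, but we build it on atoms instead of cubes.

A \emph{cell} is a quadruple $e=(N,J,X,Y)$, where $X$ and $Y$ are atoms of $J$, such that
$$
\La_e:=\La_J^N(\mu\one_X,\nu\one_Y)>0.
$$
We must prove that $\sum_e\La_e\lesssim\cM$. We always write $s$ and $t$ for the sizes of $X$ and $Y$. By \eqref{Whitney}, $h_J<4s$ on $X$ and $h_J<4t$ on $Y$. Since $Y$ meets $H_J$, we get
\begin{equation}\label{crude}
\ep N<4t,\qquad\La_e\le\frac{\mu(X)}{|J|}\,\nu(Y\cap H_J\cap B_{J,m}),\quad\text{where }m=4\kappa\min(N,s).
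\end{equation}
The \emph{label} of $e$ is the pair $\gamma=(\beta,\beta')$ formed by the blocks of $X$ and $Y$. The \emph{density} of $e$ is $\Delta_e=\mu(X)\nu(Y)/|J|^2$.

\subsection{Removing the weak cells}
Call $e$ \emph{weak} if there is a cube $S\in\cS$ containing $J$ such that, with $n=D(J)-D(S)$,
$$
n\ge8\log_2(2st)\qquad\text{and}\qquad\Delta_e\le2^{n/2}\mu_S\nu_S.
$$
Fix $S,n,s,t,N$. There are at most $16$ possible labels, and the cubes $J$ cover a set of measure at most $2^{-n}|S|$. For each label, apply Lemma \ref{packing} to $\mu\one_{\{a\in\beta\}}$ and $\nu\one_{\{a\in\beta'\}}$. By \eqref{crude}, these cells contribute $O(s\,2^{-n/2}\mu_S\nu_S|S|)$.

The sum over $n$ is $O(s(st)^{-4}\mu_S\nu_S|S|)$. This can be summed over $N<4t/\ep$ and over $s,t$, all of which are powers of two. So the weak cells contribute $O(\sum_S\mu_S\nu_S|S|)$, which is $O(\cM)$ by Lemma \ref{sparse}. We discard them.

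\subsection{Sorting the remaining cells}
Fix integers $i,j$, and consider only the cells with
$$
t=2^l,\qquad s=2^{l+i},\qquad N=2^{l-j}
$$
for some $l$. We call $l$ the \emph{level} of the cell. The level determines $s,t,N$, and the label determines the level.

We may assume $0<\Theta_i<\infty$. Put $\om_l=\om_{l+i,l}+\Theta_i(st)^{-2}$. Then
\begin{equation}\label{regular}
\Theta_i(st)^{-2}\le\om_l\le2\Theta_i,\qquad\sum_lst\,\om_l\lesssim\Theta_i.
\end{equation}

For an atom $X$ with $u(X)>0$, put $f_X=\mu(X)/u(X)$. Define the \emph{principal atoms} of $f$ as follows. The atoms of the top cubes with positive $u$-measure are principal. If $F$ is principal, so are the maximal atoms $X$ below $F$ with $f_X>2f_F$. These carry at most half of $u(F)$. Define $g_Y$ and the principal atoms $G$ of $g$ in the same way, using $v$. Doob's maximal inequality for the filtration of atoms gives
\begin{equation}\label{principal}
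\sum_Ff_F^2\,u(F)\lesssim1,\qquad\sum_Gg_G^2\,v(G)\lesssim1.
\end{equation}

For a cell $e$, let $F=F(e)$ be the lowest principal atom of $f$ above $X$. Let $G=G(e)$ be the lowest principal atom of $g$ above $Y$. Fix integers $p,q,r\ge0$, and keep only the cells for which
\begin{equation}\label{class}
2^{-p}<\frac{f_X}{f_F}\le2^{1-p},\qquad2^{-q}<\frac{g_Y}{g_G}\le2^{1-q},\qquad2^{-r-1}<\frac{u(X)v(Y)}{\om_l|J|^2}\le2^{-r}.
\end{equation}
By \eqref{atomA2}, every cell belongs to one such class. We will prove that for each class
\begin{equation}\label{classbound}
\sum_e\La_e\lesssim(1+|i|)\,2^{-(p+q+r)/2}\Big(\sum_l\om_l\big(Ns+\min(N,s)\,t\big)\Big)^{1/2}.
\end{equation}

This implies Theorem \ref{mainineq}. Indeed, by \eqref{regular} the last factor is
$$
\lesssim\Theta_i^{1/2}\big(2^{-j}+\min(2^{-i-j},1)\big)^{1/2}.
$$
By \eqref{crude}, $j$ is bounded below by a dimensional constant. So the sum of \eqref{classbound} over $p,q,r,j$ is $O((1+|i|)^2\Theta_i^{1/2})$, and the sum over $i$ is $O(\cM)$.

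From now on all cells belong to the fixed class.

\subsection{Almost orthogonality of the levels}
The cubes of $F(e)$ and $G(e)$ both contain $J$, so they are nested. We say that $e$ has \emph{type} I if the cube of $G(e)$ is contained in the cube of $F(e)$, and \emph{type} II otherwise. The next lemma is what allows the levels to be added in $\ell^2$.

\begin{lemma}\label{overlap}
Fix $G$ and a point $x$. Among the cells of type {\rm I} with $G(e)=G$ and $x\in Y$, the pair $(F(e),\gamma(e))$ takes $O((1+|i|)^2)$ values. The symmetric statement holds for type {\rm II}, with $F$ and a point of $X$ fixed.
\end{lemma}

\begin{proof}
First we count the atoms $F$. Let $J_0$ be the cube of $G$, and let $X_0$ be the atom of $J_0$ above $X$. Since $e$ has type I, $F(e)$ is the lowest principal atom above $X_0$. For $y\in X$, \eqref{Whitney} shows that the ratio of $a_J(y)+1$ to $a_J(x)+1$ lies between $2^{-|i|-2}$ and $2^{|i|+2}$. This remains true after we add $D(J)-D(J_0)\ge0$ to both numbers, that is, with $J_0$ in place of $J$. Since $a_{J_0}(x)$ is fixed, the size of $X_0$ takes $O(1+|i|)$ values. Hence so do $X_0$ and $F(e)$.

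Now fix $F$ as well. We show that there are $O(1+|i|)$ labels. The cubes of our cells all contain $x$. Let $e'$ be one of these cells with the largest cube $J'$, and let $s',t'$ be its sizes. For any other such cell $e$ we have $t\le t'$, and so $s\le s'$. By \eqref{class}, $\Delta_e$ is comparable to $2^{-p-q-r}f_Fg_G\,\om_l$. Therefore \eqref{regular} gives
$$
\Delta_e\lesssim(s't')^2\Delta_{e'}\lesssim(s't')^2\mu_S\nu_S,\qquad S=\widehat{J'}.
$$
Since $e$ is not weak, it follows that
$$
0\le D(J)-D(J')\le n_0:=C\log(2s't').
$$

Suppose that $n_0\le\frac14\min(s',t')$. Then $a_J(x)+1\ge\frac34t'$, so $t\ge t'/8$, and there are $O(1)$ levels. At each level, $\beta'$ is the block of length $t$ containing $a(x)$. The block $\beta$ has length $s\ge s'/8$ and lies in $[D(J'),D(J')+5s']$. So there are $O(1)$ labels.

Suppose that $n_0>\frac14\min(s',t')$. Since $s't'=2^{|i|}\min(s',t')^2$, this forces $n_0\lesssim1+|i|$. Each value of $D(J)$ determines $\beta'$, hence the level, and leaves at most four choices of $\beta$. So there are $O(1+|i|)$ labels.

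The argument for type II is the same with the two sides exchanged.
\end{proof}

\subsection{Cells of type I}
Fix $F$ and a label $\gamma=(\beta,\beta')$, of level $l$. Consider the cells of type I with these data, and let $\cC$ be the family of their cubes. Let $Z$ be the union of their atoms $X$, and put
$$
\mu'=\mu\one_Z,\qquad\nu'=\nu\one_{\{a\in\beta'\}},\qquad v'=v\one_{\{a\in\beta'\}},\qquad\psi_{F,\gamma}=\sup_eg_{G(e)}\one_{Y}.
$$
For $J\in\cC$ we have $Z\cap J=X$. So \eqref{class} gives
$$
\av{\mu'}J\av{v'}J\le2^{1-p-r}f_F\,\om_l,\qquad\nu'(J)\le2^{1-q}\int_J\psi_{F,\gamma}\,v'.
$$
Summing over the maximal atoms $X$, we also get $\|\mu'\|_1\le2f_F\,u(F\cap\{a\in\beta\})$.

Lemma \ref{key} applies with $E\lesssim\min(s,t)$. Indeed, by \eqref{Whitney} the generations of the cubes $J\in\cC$ lie in an interval of length $4\min(s,t)$. Consider a cube of $\cS$ that has depth at most $L$ in such a $J$ and meets $Z$. Its generation exceeds $D(J)$ by at most $\min(L,4s)$, and $L\lesssim t$ by \eqref{crude}. Finally, the cubes of $\cS$ containing a given point have distinct generations.

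Thus the cells with data $F,\gamma$ contribute at most
$$
C\,2^{-(p+q+r)/2}\Big(\om_lN\min(s,t)\,f_F^2\,u(F\cap\{a\in\beta\})\Big)^{1/2}\|\psi_{F,\gamma}\|_{L^2(v)}.
$$
We sum over $F$ and $\gamma$ by the Cauchy--Schwarz inequality. At a given level the blocks $\beta$ are disjoint, and each occurs in $O(\max(1,s/t))$ labels. By \eqref{principal}, the expressions in the large brackets add up to $O(\sum_l\om_lNs)$. By Lemma \ref{overlap},
$$
\sum_{F,\gamma}\|\psi_{F,\gamma}\|_{L^2(v)}^2\lesssim(1+|i|)^2\sum_Gg_G^2\,v(G)\lesssim(1+|i|)^2.
$$
So the cells of type I satisfy \eqref{classbound}.

\subsection{Cells of type II}
Fix $G$ and $\gamma=(\beta,\beta')$, and let $\cC$ be the family of cubes of the cells of type II with these data. Put
$$
u'=u\one_{\{a\in\beta\}},\qquad\nu'=\nu\one_{\{a\in\beta'\}},\qquad\psi_{G,\gamma}=\sup_ef_{F(e)}\one_X.
$$
On $\cC$ we have $\av{u'}J\av{\nu'}J\le A:=2^{1-q-r}g_G\,\om_l$. By \eqref{crude} and \eqref{class}, these cells contribute at most $2^{1-p}\int\psi_{G,\gamma}Vu'$, where
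$$
V=\sum_{J\in\cC}y_J\one_J,\qquad y_J=\frac{\nu'(H_J\cap B_{J,m})}{|J|}.
$$
By Lemma \ref{packing},
\begin{equation}\label{V}
\int V^2u'\le2\sum_{J\in\cC}y_J\sum_{I\in\cC,\,I\subset J}\av{u'}I\,\nu'(B_{I,m})\lesssim mA\sum_{J\in\cC}\nu'(H_J).
\end{equation}

Fix a level and a point $x$. Consider the cubes $J$ such that $x\in H_J$ and $a_J(x)<4t$. For each of them, more than $\ep N$ cubes of $\cS$ containing $x$ have depth between $1$ and $L$ in $J$. These cubes are among the $4t$ smallest cubes of $\cS$ containing $x$, and each of them serves at most $L=3N$ cubes $J$. So there are $O(t)$ such cubes $J$. Each occurs in at most four cells of this level with $x\in Y$.

Consequently, the sum of \eqref{V} over all labels of level $l$ is
$$
\lesssim mA\,t\,\nu(G)\lesssim2^{-q-r}\om_l\min(N,s)\,t\;g_G^2\,v(G).
$$
By Lemma \ref{overlap}, $\sum_{G,\gamma}\|\psi_{G,\gamma}\|^2_{L^2(u)}\lesssim(1+|i|)^2$. The Cauchy--Schwarz inequality and \eqref{principal} now give \eqref{classbound} for the cells of type II.

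Theorem \ref{mainineq} is proved, and with it Theorem \ref{general}. \qed

\section{Why is the extra logarithm needed?}\label{why}

A bounded function $\Om$ can equal $1$ near every rational direction. For weights concentrated near a lattice, the operator then has no cancellation over many consecutive scales.

Let $\mathcal O\subset S^{d-1}$ be the union of the caps of radius $c|z|^{-3}$ centred at $z/|z|$, over all $z\in\Z^d\setminus\{0\}$. Since $3(d-1)>d$, we can choose $c=c(d)$ so that $\mathcal O$ covers at most half of the sphere. Let $\Om=1$ on $\mathcal O$. Off $\mathcal O$, let $\Om$ be the constant that makes the mean zero. Then $\Om$ is even and $|\Om|\le1$.

\begin{theorem}\label{counter}
There is $N_0=N_0(d)$ with the following property. Let $\Phi_1,\Phi_2$ be Young functions with $\Phi_1(1)=\Phi_2(1)=1$, and let $\rho_1,\rho_2$ be their quotients by $t$. Let $N_1,N_2,\dots\ge N_0$ be integers, and put
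$$
s_j=N_1+\dots+N_j,\qquad A_j=\frac1{\max\big(\rho_1(2^{4ds_j}),\,\rho_2(2^{4dN_j})\big)}.
$$
If $\sum_jN_j^2A_j=\infty$, then there are weights satisfying \eqref{oneside} for which \eqref{question} fails with this $\Om$.
\end{theorem}

\begin{proof}
\emph{The pattern.} Divide $Q_0=[0,1)^d$ into boxes of side $2^{-N}$. In each box place two cubes of side $2^{-5N}$. The \emph{main} cube has its lower corner at the lower corner of the box. The \emph{side} cube has its lower corner at the centre of the box. The main cubes have total measure $2^{-4dN}$, and so do the side cubes.

Let $x$ lie in a side cube and $y$ in a main cube. Then $2^{N+1}(x-y)=z+O(2^{-4N})$, where $z\in\Z^d$ has odd coordinates and $|z|\lesssim2^N$. So for $N\ge N_0$ the direction of $x-y$ lies in $\mathcal O$.

Suppose that $w\ge0$ is supported on the main cubes and gives each of them mass $2^{-Nd}$. Summing $|x-y|^{-d}$ over the boxes, we get
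\begin{equation}\label{pattern}
T_\Om w\ge c_dN\quad\text{on the side cubes}.
\end{equation}
At a point of a main cube, the other main cubes contribute at most $C_dN$ to $|T_\Om w|$.

\smallskip
\emph{The weights.} Put $\theta_j=2^{-4dN_j}$, $u_0=\one_{Q_0}$ and $v_0=0$. Define $u_j,v_j$ using the pattern with $N=N_j$, as follows.
\begin{itemize}
\item On each main cube, $u_j$ and $v_j$ are the copies of $\theta_j^{-1}u_{j-1}$ and $\theta_jv_{j-1}$ obtained by mapping $Q_0$ onto that cube.
\item On the side cubes, $u_j=0$ and $v_j=A_j\theta_j^{-1}$.
\item Elsewhere both functions vanish.
\end{itemize}
Then
$$
\int u_j=1,\qquad u_j\le2^{4ds_j},\qquad\int v_j=A_j+\theta_j^2\int v_{j-1}.
$$

\smallskip
\emph{The bump condition.} If $0\le w\le H\av w{Q_0}$ with $H\ge1$, then $\|w\|_{L^\Phi_{Q_0}}\le\rho(H)\av w{Q_0}$. This follows from $\Phi(\tau)\le\tau\rho(H)$ for $\tau\le H$. Put
$$
b_j=\|u_j\|_{L^{\Phi_1}_{Q_0}}\av{v_j}{Q_0},\qquad b_j'=\av{u_j}{Q_0}\|v_j\|_{L^{\Phi_2}_{Q_0}}.
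$$
The norm $\|u_j\|_{L^{\Phi_1}_{Q_0}}$ is at most $\rho_1(2^{4ds_j})$, and also at most $\theta_j^{-1}\|u_{j-1}\|_{L^{\Phi_1}_{Q_0}}$. Hence $b_j\le1+\theta_jb_{j-1}$. By the triangle inequality, $b_j'\le A_j\rho_2(\theta_j^{-1})+\theta_jb'_{j-1}\le1+\theta_jb'_{j-1}$. So $b_j,b_j'\le2$.

Now let $Q$ be any cube. If $\ell(Q)\ge2^{-N_j-2}$, then $Q$ meets $O(2^{dN_j}|Q|)$ boxes, and the weights have the same distribution in every box. So each norm over $Q$ is at most $C(d)$ times the same norm over $Q_0$. If $\ell(Q)<2^{-N_j-2}$, then $Q$ meets at most one of the main and side cubes. Either $u_j=0$ on $Q$, or the two products in \eqref{oneside} equal those for $u_{j-1},v_{j-1}$ on a rescaled cube. By induction, all the pairs $(u_j,v_j)$ satisfy \eqref{oneside} with one constant $B=B(d)$.

\smallskip
\emph{The lower bound.} Fix $K$. Call $Q_0$ the cube of stage $K$, and call the main cubes in a cube of stage $j$ the cubes of stage $j-1$. On a cube $I$ of stage $j$, the weights $u_K,v_K$ are copies of $\av{u_K}Iu_j$ and $\av{u_K}I^{-1}v_j$.

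Let $x$ lie in a side cube of $I$. By \eqref{pattern}, $T_\Om(u_K\one_I)(x)\ge c_dN_j\av{u_K}I$. The part of $u_K$ outside $I$ contributes at most
$$
C_d\av{u_K}I\sum_{k>j}N_k\,\theta_{j+1}\cdots\theta_k\le C_d\av{u_K}I.
$$
If $N_0$ is large, it follows that $T_\Om u_K(x)\ge\frac12c_dN_j\av{u_K}I$. The side cubes of $I$ have total $v_K$-measure $A_j|I|/\av{u_K}I$. All side cubes of all stages are disjoint, and $\sum_Iu_K(I)=1$ at each stage. Therefore
\begin{equation}\label{blowup}
\int|T_\Om u_K|^2v_K\gtrsim\sum_{j\le K}N_j^2A_j,\qquad\text{while}\quad\int u_K=1.
\end{equation}

\smallskip
\emph{One pair of weights.} The norm $\|w\|_{L^\Phi_Q}$ of a bounded compactly supported function tends to zero uniformly as $|Q|\to\infty$. So we can translate the pairs $(u_K,v_K)$, one after another, far enough apart that the following holds. On any cube meeting both the $K$-th translate and an earlier one, the sums of the first $K$ translates have all the relevant norms at most $1$.

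Let $u,v$ be the sums of all the translates. They satisfy \eqref{oneside}. Taking for $f$ the indicator of the $K$-th translate of $Q_0$, we see from \eqref{blowup} that \eqref{question} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $N_j=2^jN_0$. Then $s_j\le2N_j$, so $A_j\ge1/\rho(2^{8dN_j})$. Since $\rho$ is nondecreasing,
$$
\sum_jN_j^2A_j\gtrsim\int_{8dN_1}^\infty\frac{s\,ds}{\rho(2^s)}.
$$
This integral diverges when \eqref{exact} fails, and Theorem \ref{counter} applies.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{logs}(2)]
Let $\sigma_1\sigma_2\le1$. Since $\Om$ is even, duality allows us to interchange $u$ and $v$. So we may assume that $\alpha=(1+\sigma_1)/(1+\sigma_2)\le1$.

Take $N_1=N_0$ and $N_j=\max(N_0,\lfloor s_{j-1}^\alpha\rfloor)$. For $j\ge2$ we have $s_j\le2s_{j-1}$. With constants independent of $j$, the number $N_j$ is comparable to $s_{j-1}^\alpha$, and $A_j$ is comparable to $s_{j-1}^{-1-\sigma_1}$. Hence
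$$
\sum_jN_j^2A_j\ge c\sum_{j\ge2}(s_j-s_{j-1})\,s_{j-1}^{\alpha-1-\sigma_1}\ge c\int_{N_0}^\infty s^{\alpha-1-\sigma_1}\,ds.
$$
The inequality $\sigma_1\sigma_2\le1$ is equivalent to $\alpha\ge\sigma_1$. So the integral diverges, and Theorem \ref{counter} applies.
\end{proof}

\begin{thebibliography}{CCDO}

\bibitem[CCDO]{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio, Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE 10 (2017).

\bibitem[CR]{CR} J. M. Conde-Alonso, G. Rey, \emph{A pointwise estimate for positive dyadic shifts and some applications}, Math. Ann. 365 (2016).

\bibitem[CUP]{CUP} D. Cruz-Uribe, C. P\'erez, \emph{Sharp two-weight, weak-type norm inequalities for singular integral operators}, Math. Res. Lett. 6 (1999).

\bibitem[CURV]{CURV} D. Cruz-Uribe, A. Reznikov, A. Volberg, \emph{Logarithmic bump conditions and the two-weight boundedness of Calder\'on--Zygmund operators}, Adv. Math. 255 (2014).

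\bibitem[DR]{DR} J. Duoandikoetxea, J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986).

\bibitem[H]{H} T. Hyt\"onen, \emph{The $A_2$ theorem: remarks and complements}, Contemp. Math. 612 (2014).

\bibitem[HRT]{HRT} T. Hyt\"onen, L. Roncal, O. Tapiola, \emph{Quantitative weighted estimates for rough homogeneous singular integrals}, Israel J. Math. 218 (2017).

\bibitem[La]{La} M. Lacey, \emph{On the separated bumps conjecture for Calder\'on--Zygmund operators}, Hokkaido Math. J. 45 (2016).

\bibitem[LSU]{LSU} M. Lacey, E. Sawyer, I. Uriarte-Tuero, \emph{Two weight inequalities for discrete positive operators}, arXiv:0911.3437.

\bibitem[Le1]{Le} A. Lerner, \emph{On an estimate of Calder\'on--Zygmund operators by dyadic positive operators}, J. Anal. Math. 121 (2013).

\bibitem[Le2]{Le2} A. Lerner, \emph{On separated bump conditions for Calder\'on--Zygmund operators}, arXiv:2008.05866.

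\bibitem[LN]{LN} A. Lerner, F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. 37 (2019).

\bibitem[LPRR]{LPRR} K. Li, C. P\'erez, I. Rivera-R\'ios, L. Roncal, \emph{Weighted norm inequalities for rough singular integral operators}, J. Geom. Anal. 29 (2019).

\bibitem[NRTV]{NRTV} F. Nazarov, A. Reznikov, S. Treil, A. Volberg, \emph{A Bellman function proof of the $L^2$ bump conjecture}, J. Anal. Math. 121 (2013).

\bibitem[NRV]{NRV} F. Nazarov, A. Reznikov, A. Volberg, \emph{Bellman approach to the one-sided bumping for weighted estimates of Calder\'on--Zygmund operators}, arXiv preprint, June 2013.

\bibitem[NTV]{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{The Bellman functions and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. 12 (1999).

\bibitem[S]{S} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. 9 (1996).

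\bibitem[TV]{TV} S. Treil, A. Volberg, \emph{Entropy conditions in two weight inequalities for singular integral operators}, Adv. Math. 301 (2016).

\bibitem[Z]{Z} Y. Zhou, \emph{The separated Orlicz bump theorem in $L^2$}, arXiv:2610.35949.

\end{thebibliography}

\end{document}
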